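\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ftop}{\mathcal{F}_{\mathrm{top}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Cyl}{Cyl}
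\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}

\title{Large-scale geometry\\ of the flip graph of a translation surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, outside a set of measure zero, two translation surfaces of genus at least two have quasi-isometric flip graphs if and only if they are affinely equivalent. This contrasts with the saddle connection graph, whose quasi-isometry type is the same for all surfaces. The passage from coarse to exact information rests on a rigidity theorem for the part of the Farey graph that lies in a strip of irrational slope.
\end{abstract}

\section{Introduction}

Apart from a few small cases, a topological surface can be recovered from the quasi-isometry type of its curve graph \cite{RS} or of its mapping class group \cite{BKMM}. It is natural to ask whether a Euclidean structure can be recovered in the same way from a graph built out of its saddle connections. For the saddle connection graph $\A(X)$ of a translation surface $X$, the answer is no. Its isomorphism type determines $X$ up to affine equivalence \cite{DRT,Pan}, but Disarlo, Pan, Randecker, and Tang showed that it is always quasi-isometric to the infinite-valent tree \cite{DPRT}.

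In this paper, we obtain a positive answer by passing from single saddle connections to triangulations. The \emph{flip graph} $\F(X)$ has a vertex for each triangulation of $X$ by saddle connections, and an edge for each exchange of the diagonals of a convex quadrilateral. It is a connected graph of bounded valence.

\begin{theorem}[Flip graph determines the surface]\label{thm:main}
For each $g\geq 2$, there is a set $\mathcal G_g$ of full measure in the space of translation surfaces of genus $g$ with the following property. For $X\in\mathcal G_g$ and $Y\in\mathcal G_h$, the flip graphs $\F(X)$ and $\F(Y)$ are quasi-isometric if and only if $Y=A\cdot X$ for some $A\in\GL(2,\R)$.
\end{theorem}

Thus the quasi-isometry type of $\F(X)$ retains all $8g-10$ real parameters of the affine equivalence class of a generic surface. No equivariance is assumed, and the quasi-isometry need not be related to any map between the surfaces. Together with \cite{DRT,Pan}, the theorem gives the following.

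\begin{corollary}[Large scale determines fine scale]
For $X,Y\in\mathcal G_g$, the graphs $\F(X)$ and $\F(Y)$ are quasi-isometric if and only if they are isomorphic, if and only if $\A(X)$ and $\A(Y)$ are isomorphic. In each genus $g\geq2$, flip graphs realise continuum many quasi-isometry types. \qed
\end{corollary}

One cannot ask in addition that every quasi-isometry be close to an isomorphism. The graph $\F(X)$ contains Euclidean orthants that are attached to the rest of it only along their boundaries (Lemma~\ref{lem:product}), and these can be distorted freely. Nor is it evident why a map that changes distances by bounded factors should preserve any real parameter exactly. The reason is the following statement about the Farey graph.

For an injective homomorphism $\ell\colon\Z^2\to\R$, define the \emph{Farey strip}
\[
W(\ell):=\{w\in\Z^2 \text{ primitive} : 0<\ell(w)<1\}.
\]
It parametrises the cylinders of a flat torus with a slit. We write $v\wedge w$ for the determinant of two plane vectors.

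\begin{theorem}[Farey strips are rigid]\label{thm:farey}
For every $B\geq1$, there exists $\epsilon>0$ with the following property. Let $\psi\colon W(\ell)\to W(\ell')$ be a bijection such that $|v\wedge w|=1$ implies $|\psi(v)\wedge\psi(w)|\leq B$, and such that the same holds for $\psi^{-1}$. Then there exists $\gamma\in\GL(2,\Z)$ such that $\ell'\circ\gamma=\ell$, and $\psi(w)=\gamma w$ whenever $\ell(w)<\epsilon$.
\end{theorem}

Let us outline the proof of Theorem~\ref{thm:main}. Twisting in disjoint cylinders produces flats in $\F(X)$. In Section~\ref{sec:flats}, we use these to show that a quasi-isometry matches the slit tori of $X$ with those of $Y$, and induces bijections of Farey strips as above. Theorem~\ref{thm:farey}, proved in Section~\ref{sec:farey}, then gives one affine map for each slit torus. In Section~\ref{sec:affine}, we show that these have a common derivative and come from an affine map of the whole surface.

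The strategy of reducing a quasi-isometry to a map of combinatorial data through its effect on top-dimensional flats is well established \cite{BKS,BKMM,BHS}, and we use the quasiflats theorem of Behrstock, Hagen, and Sisto \cite{BHS}. We also have to control flats of lower dimension. For these we prove a stability statement in the spirit of the Morse quasiflats of Huang, Kleiner, and Stadler \cite{HKS}. Theorem~\ref{thm:farey} resembles the rigidity of horoball patterns due to Schwartz \cite{Schwartz}, which fails in the hyperbolic plane. Here rigidity is restored by counting along the edge of the strip. That a bijection must respect such counts is also the idea behind Dymarz's work on bi-Lipschitz equivalence \cite{Dymarz}.

Our argument uses genericity of both surfaces. It does not cover the smaller strata, or half-translation surfaces with non-trivial holonomy.

\section{Background}

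In this section, we fix notation and collect the results that we quote.

\subsection{Translation surfaces}

Throughout, $X$ is a closed translation surface of genus $g\geq2$ in the \emph{principal stratum}: its set $\Sigma$ of singularities consists of $2g-2$ points of cone angle $4\pi$. This stratum has full measure. A \emph{saddle connection} is a straight segment that meets $\Sigma$ exactly in its endpoints. The values of the holonomy map $\hol\colon H_1(X,\Sigma;\Z)\to\R^2$ on a basis are local coordinates on the stratum, and they define its Lebesgue measure class.

We also use principal strata in genus $g-1$ with labelled singularities and with one or two marked regular points. These strata are connected. On each locus of fixed area, the action of $\SL(2,\R)$ is ergodic for a finite measure in the Lebesgue class \cite{Masur,Veech}. By the Howe--Moore theorem, diagonal and unipotent one-parameter subgroups are then mixing.

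A \emph{cylinder} is a maximal open annulus swept out by parallel closed geodesics. It is \emph{simple} if each boundary component is a single saddle connection. Core curves of cylinders are non-separating, and distinct cylinders are not isotopic in the closed surface. Two non-parallel cylinders cross with constant sign. Hence the geometric intersection number of two cylinders is the absolute value of the algebraic one. In particular, cylinders in a planar subsurface never cross.

\begin{definition}[Families of cylinders]
A \emph{family} is a set of pairwise disjoint cylinders. It has at most $\nu:=3g-3$ members, and it is \emph{full} if it has exactly $\nu$ members.
\end{definition}

A one-holed torus disjoint from a family supplies two further disjoint curves. Therefore a family with at least $\nu-1$ members has planar complement. It follows that two distinct full families share at most $\nu-2$ members.

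\subsection{Slit tori}

Let $\Lambda\subset\R^2$ be a lattice. Cut $\R^2/\Lambda$ and a surface $X_T$ of genus $g-1$ along embedded non-singular segments with the same holonomy $s$, and glue them crosswise. If the result is $X$, we call the piece $T$ coming from $\R^2/\Lambda$ a \emph{slit torus} of $X$. Its boundary consists of two homologous saddle connections from a singularity $p$ to another singularity $q$. We refer to either of them as the \emph{slit}. We identify $\Lambda=\Lambda_T$ with a subgroup of $H_1(X;\Z)$, so that
\[
H_1(X;\Z)=\Lambda_T\oplus H_1(X_T;\Z).
\]
Slit tori, like cylinders, persist under small deformations of $X$; see \cite{EMZ}.

Suppose that $s$ is not parallel to a non-zero vector of $\Lambda_T$, and put
\[
\ell_T(w):=\frac{s\wedge w}{\area(T)}\qquad(w\in\Lambda_T).
\]
A primitive $w$ is the holonomy of a cylinder in $T$ exactly when $|\ell_T(w)|<1$. The complement of this cylinder in $T$ is then a parallelogram with sides $s$ and $w$. Thus the set $\Cyl(T)$ of cylinders in $T$ is the Farey strip $W(\ell_T)$. Intersection numbers are determinants with respect to a basis of $\Lambda_T$, and the union of these cylinders is dense in $T$.

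\subsection{Flip graphs and subsurface projections}

Let $\Ftop$ be the flip graph of topological ideal triangulations of $(X,\Sigma)$. It contains $\F(X)$ and is quasi-isometric to the mapping class group. The triangulations that contain a given set of arcs span a convex subgraph \cite{DP}. On the geometric side, any two straight triangulations of a flat surface with piecewise geodesic boundary, with the same vertices, are connected by flips \cite[Theorem~6.2]{Nguyen}; see also \cite{Tahar}.

A \emph{domain} is an essential connected subsurface $V$ of $X\setminus\Sigma$ other than a pair of pants. We write $\pi_V$ for the projection to its curve graph and $d_V$ for the distance between projections. For the annulus around a curve $C$, we write $d_C$ and call the projection the \emph{twisting} about $C$. Let $[t]_M$ be $t$ if $t\geq M$ and $0$ otherwise.

\begin{theorem}[Projection estimates \cite{MM,Behrstock}]\label{thm:MM}
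There exists $M_0=M_0(g)$ such that the following hold for all $\tau,\tau'\in\Ftop$.
\begin{enumerate}
\item For $M\geq M_0$, the distance $d(\tau,\tau')$ agrees with $\sum_V[d_V(\tau,\tau')]_M$ up to additive and multiplicative errors depending only on $M$ and $g$.
\item If a curve $C$ meets $V$ essentially, $d_V(\tau,C)\geq M_0$, and $d_V(\tau,\tau')\leq\frac12d_V(\tau,C)$, then $d_C(\tau,\tau')\leq M_0$. \qed
\end{enumerate}
\end{theorem}

Part (b) is Behrstock's inequality if $C$ crosses $\partial V$, and the bounded geodesic image theorem if $C$ lies in $V$.

\begin{theorem}[Quasiflats \cite{BHS}]\label{thm:BHS}
Let $Z\subset\Ftop$. Suppose that $Z$ has unbounded projections to some $n$ pairwise disjoint domains, and that for some $M$ there are no $n+1$ pairwise disjoint domains $V$ with $\diam\pi_V(Z)\geq M$. Then $\R^{n+1}$ does not embed quasi-isometrically in $Z$. The image of any quasi-isometric embedding $\R^n\to Z$ lies at finite Hausdorff distance from a finite union of standard orthants, each supported on $n$ disjoint domains to which $Z$ has unbounded projections. \qed
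\end{theorem}

This is \cite[Theorem~A]{BHS} and the accompanying invariance of rank, applied to the hull of $Z$. The hull is hierarchically hyperbolic, and its projections have the same diameters as those of $Z$ up to a uniform error \cite[Sections~5 and~6]{BHS2}. We only meet standard orthants supported on annuli. Up to finite Hausdorff distance, these are orbits of the semigroup generated by one Dehn twist, left or right, in each annulus.

Finally, we use \emph{coarse invariance of domain}. For all $K$ and $n$ there exists $c$ such that the image of a $(K,K)$--quasi-isometric embedding $f$ of the ball $B(0,R)\subset\R^n$ into $\R^n$ is $c$--dense in $B(f(0),R/c-c)$. Moreover, a continuous quasi-isometric embedding $\R^n\to\R^n$ is surjective. Both statements are standard consequences of the Borsuk--Ulam theorem.

\section{Generic surfaces}\label{sec:generic}

In this section, we define $\mathcal G_g$ and find the configurations of cylinders that are needed later.

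\begin{definition}[Generic surface]
We call $X$ \emph{generic}, and write $X\in\mathcal G_g$, if the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item The real period coordinates of $X$ are algebraically independent over $\Q$.
\item $X$ is obtained from a flat torus by gluing in $g-1$ slit tori along disjoint segments.
\item For every slit torus $T$, the forward orbit of $(\Lambda_T,(X_T,p))$ under the unipotent flow fixing $s$ is dense in the space of all such pairs with the same two areas.
\item For every slit torus $T$ and every $v\in\Lambda_T\setminus\{0\}$, the forward orbit of $(X_T,p,q)$ under the Teichm\"uller flow contracting $v$ is dense in its stratum of fixed area.
\end{enumerate}
\end{definition}

\begin{lemma}[Almost every surface is generic]
The set $\mathcal G_g$ has full measure.
\end{lemma}

\begin{proof}
This is clear for (G1). Condition (G2) defines a non-empty open invariant set, which has full measure by ergodicity. For a surface with a chosen slit torus, the period coordinates split into a basis of $\Lambda_T$, the vector $s$, and the period coordinates of $(X_T,p)$. A product of mixing flows is ergodic, so (G3) and (G4) hold for almost every pair $(X,T)$ by Fubini's theorem. The map $(X,T)\mapsto X$ is a local diffeomorphism with countable fibres, so it preserves null sets.
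\end{proof}

From now on, all surfaces called $X$ or $Y$ are generic. By (G1), the map $\hol$ is injective, and two classes with parallel holonomies are proportional over $\Q$.

\begin{lemma}[Parallel saddle connections]\label{lem:parallel}
The saddle connections in a given direction satisfy one of the following.
\begin{enumerate}
\item There are at most two, and none is closed. If there are two, they are homologous and separate $X$ into two slit surfaces.
\item They are pairwise disjoint loops. Each has a cylinder on one side and an angle of $3\pi$ on the other.
\end{enumerate}
In particular, every cylinder is simple.
\end{lemma}

\begin{proof}
These configurations are described in \cite{EMZ}; we recall the argument. The classes of the saddle connections are proportional. If one is not closed, then all have the same endpoints and the same class. There are only two outgoing separatrices at a singularity, which gives (a). Otherwise all are simple loops, so their classes are primitive and hence equal. If two were based at the same singularity, a boundary curve of their regular neighbourhood would represent twice this class. This is impossible for a simple curve. Finally, a loop divides the cone angle into $\pi$ and $3\pi$, and it bounds a cylinder on the side of angle $\pi$.
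\end{proof}

\begin{lemma}[Cylinders of slit tori lie in full families]\label{lem:full}
Let $T$ be a slit torus and $C\in\Cyl(T)$. Then there are two full families whose only common member is $C$.
\end{lemma}

\begin{proof}
Rotate so that the holonomy $v$ of $C$ is horizontal. Then $X\setminus C$ is obtained from $X_T$ by inserting a parallelogram with sides $s$ and $v$ along the slit.

The stratum of $(X_T,p,q)$ contains a horizontally periodic surface with $3g-4$ cylinders, where cylinders are not allowed to contain marked points. By (G4), the marked surface $(X_T,p,q)$ therefore contains $3g-4$ disjoint cylinders, with arbitrarily large horizontal holonomy, that have the following property. A horizontal line through the middle core curve stays in the cylinder for at least three turns in both directions.

Let $D$ be one of them. We claim that the corresponding annulus in $X$ contains a closed geodesic. This is clear if $D$ misses the slit. Otherwise, let $J$ be an arc of the slit crossing $D$, and let $m$ be its midpoint. The horizontal line from $m$ returns to $J$ after one turn, at a point $m'$. Flowing $[m,m']\subset J$ backwards for one turn sweeps out a parallelogram in $D$ with two opposite corners at $m$. The insertion lengthens all its horizontal segments by the same amount. So it remains a parallelogram, and its diagonal is the required geodesic.

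The resulting $3g-4$ cylinders are disjoint and pairwise non-isotopic in $X\setminus\Sigma$. Together with $C$ they form a full family. Repeating the construction with much longer cylinders gives the second family.
\end{proof}

\begin{lemma}[Three configurations]\label{lem:config}
Let $T$ be a slit torus with slit from $p$ to $q$.
\begin{enumerate}
\item There are two families $\D_1,\D_2$ in $X\setminus T$ without common members. Each has $\nu-2$ members and is the intersection of two full families.
\item For every $\epsilon>0$, infinitely many $C\in\Cyl(T)$ have the following property, where $v$ denotes the class of $C$. There are non-zero classes $c_1,\dots,c_r$ generating $H_1(X_T;\Z)$, and slit tori $T_{j,k}\supset C$ for $1\leq j\leq r$ and $k=0,1,2$, with $T_{j,0}=T$. The slit of $T_{j,k}$ has class $s+kc_j$ modulo $\Z v$, and $|\ell_{T_{j,k}}(v)|<\epsilon$.
\item For every singularity $z\neq p,q$, infinitely many $C\in\Cyl(T)$ are disjoint from some slit torus whose slit joins $p$ to $z$.
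\end{enumerate}
\end{lemma}

\begin{proof}
Each configuration is affinely invariant and persists under small deformations. So it suffices to construct one example, not necessarily generic, for each value of $\area(T)/\area(X_T)$. Indeed, the orbit in (G3) then passes near the example at arbitrarily large times. The resulting cylinders of $X$ are not parallel to $s$, but their directions tend to that of $s$. Late visits therefore give new cylinders.

(a) Let $s=(1,0)$, and let $\Lambda_T$ be spanned by $w=(0,y)$ and $w'=(3/2,y)$, where $y=\frac23\area(T)$. Both vectors give cylinders in $T$. Let $X_T$ be vertically periodic with $3g-6$ cylinders, or a torus if $g=2$. Place the slit inside a vertical cylinder of very small circumference $\eta$. There are $\nu-2$ vertical cylinders in $X\setminus T$; call this family $\D$. There are also cylinders $c$ and $c'$ through the slit, with holonomies $w+(0,\eta)$ and $w'+(0,\eta)$. The families $\D\cup\{w,c\}$ and $\D\cup\{w',c'\}$ are full.

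(b) Let $X_T$ consist of a single cylinder in some direction; such a surface exists by \cite{KZ}. Choose $p$ at irrational relative height in this cylinder. Each boundary saddle connection appears on both sides of the cylinder. The parallelograms joining its two copies are cylinders, and for a suitable amount of twisting such a cylinder contains $p$. Hence $p$ lies in finitely many cylinders whose classes $c_j$ generate $H_1(X_T;\Z)$. Choose $q$ in all of them, close to $p$, so that $s$ is parallel to no $c_j$. Then $s+kc_j$ is represented by a straight segment $\sigma_{j,k}$ from $p$ to $q$. After rotating and choosing orientations, all these segments point upwards.

Let $v=(\eta,0)$. Let $T$ be the union of a parallelogram with sides $s$ and $v$ and a cylinder $C$ of holonomy $v$, whose height $h$ is chosen to give $T$ the prescribed area. The top and the bottom of $C$ are loops at $p$ and $q$. For small $\eta$, each $\sigma_{j,k}$ thickens to a parallelogram in $X\setminus C$ joining the first loop to the second. Its long sides have class $s+kc_j$ modulo $\Z v$, since crossing the inserted parallelogram only adds $\pm v$. Its union with $C$ is a slit torus $T_{j,k}$. If $y$ is the height of $\sigma_{j,k}$, then $|\ell_{T_{j,k}}(v)|=y/(y+h)$. This tends to $0$ with $\eta$.

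(c) Here $g\geq3$. In the torus $\R^2/(\Z\times H\Z)$ with $H>3$, glue in slit tori $T_1$ and $T_2$ along $\{\frac14\}\times[0,2]$ and $\{\frac12\}\times[1,3]$. Glue in $g-3$ further slit tori along short segments near $(\frac34,1)$. Let $p=(\frac14,0)$ and $q=(\frac12,3)$, and let $C$ be the horizontal cylinder between heights $3$ and $H$.

The lines of small slope $\delta$ that leave the top of $C$ enter $T_1$ at heights in $(0,\delta)$. Choose $T_1$ so that they return, as a single strip, near height $\frac32$. They next enter $T_2$. Choose $T_2$ so that they return, as a single strip, exactly at the heights in $(3-\delta,3)$. Lattices close to $\langle(0,4),(1,-\frac32)\rangle$ achieve both. The lines then sweep out the bottom of $C$ once. The strip and $C$ together form a slit torus $T$ with slit from $p$ to $q$. Its area is $H-3+O(\delta)$, so every area ratio occurs. The cylinder $C$ is disjoint from $T_1$, and the slit of $T_1$ joins $p$ to a third singularity, which we label $z$.
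\end{proof}

\section{Flats in the flip graph}\label{sec:flats}

The goal of this section is Proposition~\ref{prop:tori}, which shows that a quasi-isometry of flip graphs induces bijections between Farey strips.

\subsection{Straightening and projections}

For a set $\sigma$ of disjoint saddle connections, let $\F(X,\sigma)$ be the subgraph spanned by the triangulations containing $\sigma$.

\begin{lemma}[Flip graphs are undistorted]\label{lem:undistorted}
The inclusion $\F(X,\sigma)\to\Ftop$ is a quasi-isometric embedding, with constants depending only on $g$. There is a coarsely Lipschitz retraction $\Ftop\to\F(X)$ that keeps every arc which is already a saddle connection.
\end{lemma}

\begin{proof}
We use the straightening map $\mathbf s$ of Minsky and Taylor \cite{MT}, which replaces an arc by the saddle connections on its geodesic representative. It takes disjoint arcs to disjoint saddle connections. Send $\tau\in\Ftop$ to any straight triangulation containing $\mathbf s(\tau)$.

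Suppose that $\tau$ and $\tau'$ are equal or differ by a flip. Then $\tau\cap\tau'$ cuts $X\setminus\Sigma$ into discs. The same is true of $\mathbf s(\tau\cap\tau')$, because a curve that misses the geodesic representative of an arc can be made disjoint from the arc. Hence boundedly many triangulations contain $\mathbf s(\tau\cap\tau')$. The straight ones among them are connected by flips, so they lie at bounded distance in $\F(X,\mathbf s(\tau\cap\tau'))$. This proves the second statement. For the first, apply the retraction to a geodesic of $\Ftop$ between two points of $\F(X,\sigma)$. By convexity, this geodesic contains $\sigma$ throughout.
\end{proof}

\begin{lemma}[Planar domains have bounded projections]\label{lem:planar}
There exists $M_1=M_1(g)$ such that any domain $V$ with $\diam\pi_V(\F(X))\geq M_1$ either has positive genus or is the annulus of a cylinder.
\end{lemma}

\begin{proof}
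Let $V$ be planar. Let $\alpha$ and $\beta$ be essential lifts of two saddle connections to the cover of $X\setminus\Sigma$ associated to $V$. All their crossings have the same sign. Take two crossings that are consecutive along $\beta$, and let $c$ be the simple closed curve formed by the two subarcs between them. Since the cover is planar, $c$ separates. Since the signs agree, each arc passes from one side of $c$ to the other exactly once. In particular, the two crossings are also consecutive along $\alpha$.

Suppose that $V$ is not an annulus. Put $\alpha$ and $\beta$ in minimal position as proper arcs. This only deletes crossings, so the preceding paragraph still applies. If at least two crossings remain, then $c$ is not peripheral, as otherwise an isotopy near that end would remove a crossing. So the arcs either cross at most once, or both meet an essential curve once. In both cases $d_V(\alpha,\beta)$ is bounded.

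Suppose that $V$ is an annulus and that $d_V(\alpha,\beta)$ is large. Then there are three consecutive crossings $x_1,x_2,x_3$. The four subarcs between them bound a flat disc, which is a parallelogram with two opposite corners at $x_2$. Its diagonal is a closed non-singular geodesic homotopic to the core of $V$.
\end{proof}

Consider $k$ cylinders and $m\geq1$ domains of positive genus, all disjoint. Choose a one-holed torus in each of these domains. The cylinders, a non-separating curve in each torus, and the boundary of one torus are distinct disjoint curves in the closed surface. Hence $k+m\leq\nu-1$. Since $X$ has a full family, Theorem~\ref{thm:BHS} applies to $Z=\F(X)$ with $n=\nu$, and all orthants that occur are supported on full families.

\subsection{Twist flats}

The flip graph of a simple cylinder is a line, on which the Dehn twist acts by translation. For a family $\D$, let $P(\D)\subset\F(X)$ consist of the triangulations containing the boundaries of its members. Then
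\[
P(\D)=R(\D)\times\Z^{\D},
\]
where $R(\D)$ is the flip graph of the complement. We call each slice $\{r\}\times\Z^{\D}$ a \emph{twist flat} of $\D$. Up to bounded error, its coordinates are the twistings about the members of $\D$. The twisting about any other curve is bounded on it. It follows that twist flats are uniformly quasi-isometrically embedded, and that the coarse intersection of twist flats of $\D_1$ and $\D_2$ is a twist flat of $\D_1\cap\D_2$.

\begin{lemma}[Large twisting blocks flips]\label{lem:product}
For all $r\in R(\D)$ and $\rho>0$, there exists $M$ with the following property. If all coordinates of $\kappa\in\Z^{\D}$ have absolute value at least $M$, then the $\rho$--ball about $(r,\kappa)$ in $\F(X)$ is contained in $P(\D)$.
\end{lemma}

\begin{proof}
Only finitely many triangulations of the complement lie within distance $\rho$ of $r$. Their angles are therefore bounded below. As the twisting in a cylinder grows, the inner triangle on each boundary edge has an angle tending to $\pi$ at an endpoint of that edge. The quadrilateral around the edge is then not convex, so the edge cannot be flipped.
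\end{proof}

If a family $\E$ has planar complement, let $\overline\E$ consist of $\E$ and all cylinders disjoint from it. This is again a family.

\begin{lemma}[Maximal twist flats are stable]\label{lem:stable}
Let $\E$ be a family with planar complement. Let $Q$ be a twist flat of $\overline\E$, and let $n$ be its dimension.
\begin{enumerate}
\item The set $P(\E)$ lies in a neighbourhood of $Q$ whose radius depends only on $g$.
\item Let $f\colon\R^n\to\F(X)$ be a $(K,K)$--quasi-isometric embedding. If its image lies in some finite neighbourhood of $Q$, then it lies in one whose radius depends only on $K$ and $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau\in\F(X)$, let $\pi(\tau)\in Q$ have coarsely the same twisting as $\tau$ about each member of $\overline\E$. The map $\pi$ is a coarsely Lipschitz coarse retraction. By Lemma~\ref{lem:planar}, the quantity $d_V(\tau,\pi(\tau))$ is uniformly bounded unless some $C\in\E$ meets $V$ essentially. In that case it equals $d_V(\tau,C)$ up to bounded error. If $\tau\in P(\E)$, this too is bounded. Thus (a) follows from Theorem~\ref{thm:MM}(a).

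Now let $D=d(\tau,Q)$ be large, and fix a large threshold $M$. By the same reasoning, there exists $C\in\E$ for which $\sum_V[d_V(\tau,C)]_M$ is at least a definite multiple of $D$. Let $d(\tau,\tau')\leq cD$, where $c=c(g)>0$ is small. The distance formula with threshold $M/2$ shows that some domain contributing to this sum satisfies $d_V(\tau,\tau')\leq\frac12d_V(\tau,C)$. By Theorem~\ref{thm:MM}(b),
\begin{equation}\label{eq:contract}
d_C(\tau,\tau')\leq M_0\qquad\text{whenever }d(\tau,\tau')\leq cD.
\end{equation}

Suppose that (b) fails. Then there are maps $f_m$ and flats $Q_m$, possibly on different surfaces of genus $g$, for which $D_m:=\sup_x d(f_m(x),Q_m)$ is finite and tends to infinity. We may assume that $d(f_m(0),Q_m)\geq D_m/2$. After passing to a subsequence, the maps
\[
x\mapsto \frac{d(f_m(D_mx),Q_m)}{D_m}
\qquad\text{and}\qquad
x\mapsto\frac{\pi f_m(D_mx)-\pi f_m(0)}{D_m}
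\]
converge to Lipschitz maps $h\colon\R^n\to[0,1]$ and $G\colon\R^n\to\R^n$. We have $h(0)\geq\frac12$ and, for some $K'$,
\[
|G(x)-G(y)|\geq |x-y|/K'-K'\bigl(h(x)+h(y)\bigr).
\]
So $G$ is a continuous quasi-isometric embedding and is therefore surjective. It is bi-Lipschitz on the closed set $Z=h^{-1}(0)$. By \eqref{eq:contract}, each point outside $Z$ has a neighbourhood on which some coordinate of $G$ is constant. Thus $G(\R^n\setminus Z)$ has measure zero, and the closed set $G(Z)$ is all of $\R^n$. By invariance of domain, $Z$ is open. Hence $Z=\R^n$, which contradicts $h(0)\geq\frac12$.
\end{proof}

\subsection{Quasi-isometries preserve twist flats}

For the rest of this section, fix a $(K,K)$--quasi-isometry $\Phi\colon\F(X)\to\F(Y)$ with $K$--dense image. By Theorem~\ref{thm:BHS}, the surfaces $X$ and $Y$ have the same genus.

\begin{proposition}[Full families correspond]\label{prop:full}
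There is a bijection $\E\mapsto\E'$ between the full families of $X$ and those of $Y$ such that $\Phi$ takes a twist flat of $\E$ to within finite Hausdorff distance of a twist flat of $\E'$.
\end{proposition}

\begin{proof}
Let $Q\cong\Z^\nu$ be a twist flat of $\E$. Then $\Phi(Q)$ is at finite Hausdorff distance from a finite union of orthants in twist flats $Q_1,\dots,Q_m$ of distinct full families. Let $Z\subset Q$ be the preimage of a sufficiently large neighbourhood of $Q_1$.

Suppose that $m>1$. Then both $Z$ and its complement occupy a definite proportion of each large cube $[-N,N]^\nu$. The edges between them map into a finite neighbourhood of the coarse intersections of $Q_1$ with the other $Q_j$. These intersections have dimension at most $\nu-2$, so the cube contains only $O(N^{\nu-2})$ such edges. This contradicts the isoperimetric inequality in the cube.

Thus $m=1$, and $\Phi(Q)$ is coarsely dense in $Q_1$ by coarse invariance of domain. A quasi-inverse of $\Phi$ gives the inverse bijection.
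\end{proof}

If $\D=\E_1\cap\E_2$ is the intersection of two full families, put $\D':=\E_1'\cap\E_2'$. Quasi-isometries preserve coarse intersections. So $\Phi$ takes twist flats of $\D$ to within finite Hausdorff distance of twist flats of $\D'$, and $|\D'|=|\D|$. When $\D=\{C\}$, we write $\D'=\{\psi(C)\}$. By Lemma~\ref{lem:full}, this defines an injective map $\psi$ on the cylinders of all slit tori.

Most families built from a slit torus and its complement cannot be extended to full ones. We therefore need to control some flats of dimension $\nu-1$ as well.

\begin{lemma}[Flats of dimension $\nu-1$]\label{lem:lower}
Let $\D$ be an intersection of two full families with $|\D|=\nu-2$. Let $C\notin\D$ be a cylinder disjoint from $\D$ for which $\psi(C)$ is defined. Then $\D'\cup\{\psi(C)\}$ is a family with $\nu-1$ members. Moreover, $\Phi$ maps $P(\D\cup\{C\})$ into a neighbourhood of $P(\{\psi(C)\})$ whose radius depends only on $K$ and $g$.
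\end{lemma}

\begin{proof}
If $\D\cup\{C\}$ lies in a full family, this follows from Proposition~\ref{prop:full} and Lemma~\ref{lem:stable}. Assume that it does not, and put $k=\nu-2$. By Lemma~\ref{lem:stable}(a),
\[
P(\D\cup\{C\})=R\times\Z\times\Z^k
\]
for a finite connected graph $R$, where the middle factor is the twisting about $C$. Fix $r\in R$. Let $Q_0=\{(r,0)\}\times\Z^k$, which is a twist flat of $\D$, and let $Q_0'=\{r'\}\times\Z^k$ be a twist flat of $\D'$. Until the last paragraph of the proof, constants may depend on these choices.

Let $\Omega_M\subset P(\D\cup\{C\})$ be the set on which all $k+1$ twisting coordinates are at least $M$. The other choices of signs are treated in the same way. By Lemma~\ref{lem:product}, the ball in $\F(X)$ of any given radius about a point of $\Omega_M$ is a ball in $R\times\Z^{k+1}$ once $M$ is large.

\emph{Step 1: a half-flat that passes near $\Phi(\Omega_M)$.}
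The map $\Phi$ induces a quasi-isometry $Q_0\to Q_0'$, so images of large balls coarsely contain large balls. Hence there are points arbitrarily deep in the positive orthant of $Q_0$ whose images are arbitrarily far from the coordinate hyperplanes of $Q'_0$. Apply Lemma~\ref{lem:product} in $Y$. For each positive integer $t$, we obtain $\kappa_t\in\Z^k$, with all coordinates at least $t^2$, such that $x_t:=(r,t,\kappa_t)$ satisfies
\[
\Phi(x_t)=(r_t',\kappa_t')\in R(\D')\times\Z^k=P(\D').
\]
By Lemma~\ref{lem:undistorted}, a geodesic $\rho_t$ from $r'$ to $r'_t$ in $R(\D')$ has length comparable to $t$. Since $R(\D')$ is locally finite, a subsequence of the $\rho_t$ converges to a geodesic ray $\rho$. The set $H:=\rho\times\Z^k$ is a quasi-isometrically embedded half-flat with boundary $Q_0'$.

Apply a quasi-inverse of $\Phi$ to the path $\rho_t\times\{\kappa'_t\}$, traversed backwards. This gives a sequence of $O(t)$ points with bounded jumps, which starts near $x_t$ and ends near $Q_0$. Fix a large $M$ and let $t$ be much larger. The twisting about each member of $\D$ stays above $M$ along the sequence. So the sequence remains in $\Omega_M$ until the twisting about $C$ has dropped to $M+O(1)$. Call the point at which this happens $x$. It lies within $M+O(1)$ of $Q_0$. The corresponding point of $\rho_t$ thus lies within $O(M)$ of $r'$, and so it belongs to $\rho$ if $t$ is large. We have found $x\in\Omega_M$ with $d(\Phi(x),H)\leq\delta_1$, where $\delta_1$ does not depend on $M$.

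\emph{Step 2: all of $\Phi(\Omega_M)$ lies near $H$.}
Suppose that $x\in\Omega_M$ and $d(\Phi(x),H)\leq\delta$, where $M$ is large in terms of $\delta$. Since $x$ is far from $Q_0$, a nearest point of $H$ to $\Phi(x)$ is far from $Q_0'$. A large ball in $H$ about this point is therefore a ball in $\Z^{k+1}$. The quasi-inverse of $\Phi$ embeds it quasi-isometrically in $R\times\Z^{k+1}$. By coarse invariance of domain, every neighbour $y$ of $x$ satisfies $d(\Phi(y),H)\leq\delta_2$, where $\delta_2$ depends on neither $\delta$ nor $M$. Take $\delta=\max\{\delta_1,\delta_2\}$, and then take $M$ large. As $\Omega_M$ is connected, $\Phi(\Omega_M)$ lies in the $\delta$--neighbourhood of $H$.

\emph{Step 3: identifying $H$.}
The set $\Omega_M$ contains a twist ray of $C$. Its image lies at finite Hausdorff distance from a twist ray of $\psi(C)$, and it leaves every neighbourhood of $Q_0'$. So $\psi(C)\notin\D'$, and the twisting about $\psi(C)$ is unbounded on $P(\D')$. This forces $\psi(C)$ to be disjoint from $\D'$. The projection of the image ray to $\rho$ is an unbounded coarse path, so it is coarsely onto. Hence $\rho$ lies within finite distance of a twist ray of $\psi(C)$ in $R(\D')$.

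The sets $\Omega_M$, taken for all choices of signs, are coarsely dense in $P(\D\cup\{C\})$. Thus $\Phi$ maps $P(\D\cup\{C\})$ into a finite neighbourhood of a twist flat of $\D'\cup\{\psi(C)\}$. This family has planar complement. It does not lie in a full family, for otherwise $\D\cup\{C\}$ would too by Proposition~\ref{prop:full}. Lemma~\ref{lem:stable}(a) in $X$ and Lemma~\ref{lem:stable}(b) in $Y$ now give the uniform bound.
\end{proof}

\subsection{Quasi-isometries preserve slit tori}

\begin{proposition}[Slit tori correspond]\label{prop:tori}
There is a bijection $T\mapsto T'$ between the slit tori of $X$ and those of $Y$ such that $\psi$ restricts to a bijection $\Cyl(T)\to\Cyl(T')$. This restriction and its inverse send cylinders that cross once to cylinders that cross at most $B=B(K,g)$ times.
\end{proposition}

\begin{proof}
Take $\D_1$ and $\D_2$ from Lemma~\ref{lem:config}(a). Suppose that $C_1,C_2\in\Cyl(T)$ cross once. The boundaries of $\D_1\cup\{C_1\}$ and $\D_1\cup\{C_2\}$ are then arc systems with bounded intersection number. Up to homeomorphism, there are finitely many such pairs, so the two systems extend to triangulations at bounded distance in $\Ftop$. By Lemma~\ref{lem:undistorted}, the sets $P(\D_1\cup\{C_1\})$ and $P(\D_1\cup\{C_2\})$ come within bounded distance of each other. By Lemma~\ref{lem:lower}, so do $P(\{\psi(C_1)\})$ and $P(\{\psi(C_2)\})$. This bounds the intersection number of $\psi(C_1)$ and $\psi(C_2)$ in terms of $K$ and $g$.

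It remains to find $T'$. The cylinders in $\psi(\Cyl(T))$ are disjoint from $\D_1'$ and $\D_2'$. Any two of them cross: otherwise they would complete $\D_1'$ to a full family, and their preimages would be disjoint. So they lie in a single non-planar component $U$ of the complement in $Y$ of the core curves of $\D_1'\cup\D_2'$.

For $i=1,2$, the component of the complement of $\D_i'$ that contains $U$ is a two-holed torus, because $\D'_i$ consists of $\nu-2$ non-separating curves. Consider a simple closed curve in $U$ that is disjoint from a one-holed torus in $U$. It is either null-homologous, or isotopic in the closed surface both to a member of $\D_1'$ and to a member of $\D_2'$. The latter is impossible, since $\D_1'$ and $\D_2'$ have no common member. Hence
\begin{equation}\label{eq:U}
\text{each connected non-planar subsurface of $U$ has genus one and null-homologous boundary curves.}
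\end{equation}

Choose distinct cylinders in $\psi(\Cyl(T))$ whose directions converge to some $\theta$ and whose core curves converge in the Hausdorff topology. The limit lies in $U$. We claim that it contains an infinite non-closed half-leaf in direction $\theta$. In case (a) of Lemma~\ref{lem:parallel}, this holds because the lengths tend to infinity and there is no closed leaf or closed chain of saddle connections in this direction. In case (b), the core curves have points outside the cylinders of direction $\theta$. If such points approach a boundary loop, then the curves follow that loop on the side of angle $3\pi$ and continue, forwards or backwards, along an infinite separatrix. This proves the claim.

So $U$ contains a minimal component $T'$ of the flow in direction $\theta$. Such a component has positive genus. In case (b), its boundary curves would have non-zero holonomy, contrary to \eqref{eq:U}. We are thus in case (a), and $T'$ has genus one. This means that $T'$ is a slit torus.

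By \eqref{eq:U}, every cylinder in $U$ has its class in $\Lambda_{T'}$. If a closed geodesic leaves $T'$, then its arcs outside $T'$ close up along the slit to a cycle in $Y_{T'}$ whose holonomy is transverse to the slit. Its class is then not in $\Lambda_{T'}$. Therefore $\psi(\Cyl(T))\subset\Cyl(T')$.

By symmetry, $\psi^{-1}(\Cyl(T'))\subset\Cyl(T'')$ for a slit torus $T''$ of $X$, and the intersection bound holds for $\psi^{-1}$. Since $\Cyl(T)\subset\Cyl(T'')$, we have $\Lambda_{T''}=\Lambda_T$. The previous paragraph then shows that $T''=T$.
\end{proof}

\section{Rigidity of Farey strips}\label{sec:farey}

In this section, we prove Theorem~\ref{thm:farey}. The argument is independent of the rest of the paper. Unless stated otherwise, constants depend only on $B$.

Write $W=W(\ell)$ and $W'=W(\ell')$, and extend $\ell$ linearly to $\R^2$. Choose a linear form $a$ with $v\wedge w=a(v)\ell(w)-a(w)\ell(v)$, and put $x(w):=a(w)/\ell(w)$. Then
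\begin{equation}\label{eq:x}
x(v)-x(w)=\frac{v\wedge w}{\ell(v)\ell(w)}.
\end{equation}
The set $x(W)$ is $1$--separated and unbounded in both directions. Let $\iota\colon W\to\Z$ enumerate $W$ in order of increasing $x$. Define $a'$, $x'$, and $\iota'$ for $W'$ in the same way.

If $v$ and $w$ are consecutive in $W$, then the triangle with vertices $0,v,w$ contains no other lattice point. So $|v\wedge w|=1$. Moreover, $\ell(v)+\ell(w)\geq1$, since $v+w\notin W$.

\subsection{The order is preserved}

\begin{lemma}[Bounded determinants stay bounded]\label{lem:det}
For every $D$, there exists $D'$ such that $|v\wedge w|\leq D$ implies $|\psi(v)\wedge\psi(w)|\leq D'$. The same holds for $\psi^{-1}$.
\end{lemma}

\begin{proof}
We use induction on $|v\wedge w|$. Suppose that it is at least $2$. By Pick's theorem, each of the triangles with vertices $0,v,\pm w$ contains a further primitive vector. After adjusting signs, we obtain distinct $b,c\in W$ whose determinants with $v$ and $w$ are smaller than $|v\wedge w|$ in absolute value. Apply the identity
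\[
(v\wedge w)(b\wedge c)=(v\wedge b)(w\wedge c)-(v\wedge c)(w\wedge b)
\]
to the images of these four vectors, and use $|\psi(b)\wedge\psi(c)|\geq1$.
\end{proof}

\begin{lemma}[The bijection is almost a translation]\label{lem:translation}
The ratio $\ell'(\psi(w))/\ell(w)$ is bounded above and below. After possibly applying a reflection of $\Z^2$ to $W'$, we have
\[
\iota'(\psi(v))-\iota'(\psi(w))=\iota(v)-\iota(w)+O(1)\qquad\text{for all }v,w\in W.
\]
\end{lemma}

\begin{proof}
Given $w\in W$, choose $u_0$ with $u_0\wedge w=1$. The \emph{fan} of $w$ consists of the vectors $u_k=u_0+kw$ with $|\ell(u_k)|<1$, regarded up to sign as elements of $W$. The index $k$ runs through an interval of length comparable to $1/\ell(w)$, and $|u_j\wedge u_k|=|j-k|$. The two ends of the fan are the predecessor and the successor of $w$ in $W$.

Any $v\in W$ with $|v\wedge w|=m\in[1,B]$ has the form $\pm m(u_0+tw)$ with $|\ell(u_0+tw)|<1$. So $t$ is within distance $1$ of an index $k$ of the fan, and $|v\wedge u_k|\leq B$. In this way, $\psi$ induces a map from the fan of $w$ to the fan of $\psi(w)$, and $\psi^{-1}$ induces a map back. By Lemma~\ref{lem:det}, these are coarsely Lipschitz and coarsely inverse to each other, with uniform constants. A quasi-isometry of intervals changes lengths by a bounded factor and sends endpoints close to endpoints. The first claim follows.

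Now let $v$ and $w$ be consecutive, with $\ell(v)\geq\frac12$. We show that $\iota'(\psi(v))-\iota'(\psi(w))$ is bounded. If $\ell(w)$ is at least some fixed small constant, this follows from \eqref{eq:x} and the first claim. Otherwise, write $\psi(v)=\pm m(u'_0+t\psi(w))$ as above. Since $t$ is within bounded distance of an end of the fan, we have
\[
|\ell'(u_0'+t\psi(w))|\geq1-O(\ell(w))>\tfrac12.
\]
Thus $m=1$. By \eqref{eq:x}, every element of $W'$ between $\psi(w)$ and $\psi(v)$ also belongs to the fan, and lies between $\psi(v)$ and the nearby end. There are boundedly many such elements.

The same holds for $\psi^{-1}$, so $f=\iota'\circ\psi\circ\iota^{-1}$ is a bi-Lipschitz bijection of $\Z$. Such a map is monotone on pairs of points that are sufficiently far apart, and we may assume that it is increasing on them. Then $f([i,j])$ and $[f(i),f(j)]$ differ by boundedly many integers. As $f$ is a bijection, $f(j)-f(i)=j-i+O(1)$.
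\end{proof}

\subsection{Counting}

The main term in the count of elements of $W$ will show that $\psi$ is projective. The deviation from the main term will show that it is integral. Put $W_\epsilon:=\{w\in W:\ell(w)<\epsilon\}$, which is the Farey strip $W(\ell/\epsilon)$ for $\epsilon\leq1$. Let $\varphi$ be Euler's function, and define
\[
G(y):=\sum_{n\geq1}\frac{\varphi(n)}{n}\max\{1-ny,0\}\qquad(y>0).
\]

\begin{lemma}[Two counts]\label{lem:count}
\leavevmode
\begin{enumerate}
\item For distinct $v,w\in W_\epsilon$, we have $\iota(v)-\iota(w)=\bigl(\frac3{\pi^2}+o(1)\bigr)\bigl(x(v)-x(w)\bigr)$ as $\epsilon\to0$, uniformly in $v$, $w$, and $\ell$.
\item Let $w\in W$ and $\eta=\ell(w)$. The number of $u\in W$ with $0<x(u)-x(w)\leq1/(\eta y)$ is $(G(y)+o(1))/\eta$ as $\eta\to0$, locally uniformly in $y>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By additivity, we may assume that $v$ and $w$ are consecutive in $W_\epsilon$, so that they form a basis. The elements of $W$ between them are the vectors $mv+nw$ with $m,n$ positive and coprime and $m\ell(v)+n\ell(w)<1$. This is a right triangle whose legs $L_1\leq L_2$ are $1/\ell(v)$ and $1/\ell(w)$. M\"obius inversion gives $3L_1L_2/\pi^2+O(L_2\log L_1)$ such points. We have $L_1>1/\epsilon$, and $L_1L_2=|x(v)-x(w)|$ by \eqref{eq:x}.

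(b) The primitive vectors $u$ with $u\wedge w=n\geq1$ are the $nu_0+kw$ with $k$ coprime to $n$. By \eqref{eq:x}, we must count those with $ny\leq\ell(u)<1$. There are $\frac{\varphi(n)}{n\eta}(1-ny)+O(n)$ of them if $ny<1$, and none otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:farey}]
By Lemmas~\ref{lem:translation} and~\ref{lem:count}(a),
\begin{equation}\label{eq:quotient}
\frac{x'(\psi(v))-x'(\psi(w))}{x(v)-x(w)}\longrightarrow1
\end{equation}
as $\epsilon\to0$, uniformly for distinct $v,w\in W_\epsilon$ and at a rate depending only on $B$.

Consider two adjacent Farey triangles whose four vertices lie in $W_\epsilon$. Up to signs, the vertices are $v$, $w$, $v+w$, and $v-w$, so their cross-ratio is $-1$. The cross-ratio of their images is a quotient of two integers of absolute value at most $B^2$. By \eqref{eq:quotient}, it is close to $-1$. We can therefore fix $\epsilon=\epsilon(B)$ so that it is always equal to $-1$.

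The Farey triangles with vertices in $W_\epsilon$ tile the convex ideal polygon whose sides join consecutive elements of $W_\epsilon$. Any two of them are thus joined by a chain of adjacent ones. It follows that $\psi$ agrees on the directions of $W_\epsilon$ with a single projective map defined over $\Q$. By \eqref{eq:quotient}, this map is a translation in the coordinates $x$ and $x'$. Let $\gamma$ be the linear map that induces it and satisfies $\ell'\circ\gamma=\ell$. Then $\det\gamma=1$, and $\gamma$ is a real multiple of an integer matrix. Hence
\[
\psi(w)=t(w)\,\gamma w\qquad(w\in W_\epsilon)
\]
for a positive function $t$ that takes finitely many values.

Suppose that $t(w_m)=t$ for a sequence $w_m\in W_\epsilon$ with $\eta_m=\ell(w_m)\to0$. Given $y\in(0,\epsilon)$, choose $v_m\in W_\epsilon$ with $v_m\wedge w_m=1$ and $\ell(v_m)\to y$. Then
\[
x'(\psi(v_m))-x'(\psi(w_m))=x(v_m)-x(w_m)=\frac1{\eta_m\ell(v_m)},
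\qquad
\ell'(\psi(w_m))=t\eta_m.
\]
Lemma~\ref{lem:translation}, together with Lemma~\ref{lem:count}(b) in both strips, gives
\[
G(y)=G(y/t)/t\qquad\text{for }0<y<\epsilon.
\]
The function $G$ is piecewise linear, with corners exactly at the points $1/n$. So the sets $\{1/n\}$ and $\{t/n\}$ agree near $0$, which forces $t=1$.

Thus $\psi(w)=\gamma w$ whenever $\ell(w)$ is sufficiently small. Such vectors include a basis of $\Z^2$, so $\gamma$ is an integer matrix of determinant $1$. For any $w\in W_\epsilon$, both $\psi(w)$ and $\gamma w$ are now primitive, and so $t(w)=1$. Undoing the reflection from Lemma~\ref{lem:translation} completes the proof.
\end{proof}

\section{From slit tori to an affine map}\label{sec:affine}

We return to the quasi-isometry $\Phi\colon\F(X)\to\F(Y)$. Let $\epsilon$ be the constant of Theorem~\ref{thm:farey} for the bound $B$ of Proposition~\ref{prop:tori}.

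For each slit torus $T$ of $X$, we obtain an isomorphism $\Lambda_T\to\Lambda_{T'}$ that takes $\ell_T$ to $\ell_{T'}$. Extend it to $A_T\in\GL(2,\R)$. By the definition of $\ell_T$, the map $A_T$ takes the slit of $T$ to the slit of $T'$, up to sign. So $\pm A_T$ is the derivative of an affine map $T\to T'$. This map takes $C$ to $\psi(C)$ whenever the holonomy $v$ of $C$ satisfies $|\ell_T(v)|<\epsilon$. A quasi-inverse of $\Phi$ gives $A_{T'}=\pm A_T^{-1}$.

\begin{proposition}[The derivatives agree]\label{prop:derivative}
There exists $A\in\GL(2,\R)$ such that $A_T=\pm A$ for every slit torus $T$. It maps $\hol H_1(X;\Z)$ onto $\hol H_1(Y;\Z)$.
\end{proposition}

\begin{proof}
Fix $T$, and take $C$, $c_j$, and $T_{j,k}$ from Lemma~\ref{lem:config}(b). Let $v$ be the holonomy of $C$, and let $u$ be that of a saddle connection crossing $C$ from $q$ to $p$. Apply linear maps to $X$ and $Y$ so that $v=(1,0)$, $u=(0,1)$, and $A_T$ is the identity.

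Fix $j$, and let $(x_k,y_k)$ be the holonomy of the slit of $T_{j,k}$. All three affine maps $T_{j,k}\to T'_{j,k}$ take $C$ to $\psi(C)$. So they differ on $C$ by affine automorphisms of a simple cylinder, that is,
\[
A_{T_{j,k}}=\pm\begin{pmatrix}e_k&n_k\\0&1\end{pmatrix},
\qquad e_k\in\{\pm1\},\quad n_k\in\Z,
\]
with $e_0=1$ and $n_0=0$. The vectors $s'_k=(e_kx_k+n_ky_k,\,y_k)$ are therefore holonomies of saddle connections of $Y$.

By the choice of the $T_{j,k}$, we have $y_0-2y_1+y_2=0$ and $x_0-2x_1+x_2\in\Z$. So $s'_0-2s'_1+s'_2$ is horizontal. By (G1) for $Y$, it is a rational multiple of the holonomy $(1,0)$ of $\psi(C)$. Eliminating $x_2$ and $y_2$, we find
\[
(1-e_2)\,x_0+2(e_2-e_1)\,x_1-n_2\,y_0+2(n_2-n_1)\,y_1\in\Q.
\]
The classes of $v$, $u$, and the slits of $T_{j,0}$ and $T_{j,1}$ are linearly independent. By (G1) for $X$, the numbers $x_0,x_1,y_0,y_1$ are thus algebraically independent. Hence $e_1=e_2=1$ and $n_1=n_2=0$, so $A_{T_{j,k}}=\pm A_T$.

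The lattice of $T_{j,k}$ is spanned by $v$ and $u+s+kc_j$. Together, these lattices generate $H_1(X;\Z)$. Therefore $A_T$ maps $\hol H_1(X;\Z)$ into $\hol H_1(Y;\Z)$. The same argument for $T'$ shows that this map is onto.

For two slit tori $T_1$ and $T_2$, the map $A_{T_2}^{-1}A_{T_1}$ now preserves $\hol H_1(X;\Z)\cong\Z^{2g}$. It acts by an invertible integer matrix $N$ that preserves the row space of the $2\times2g$ period matrix of $X$. This is a polynomial condition over $\Q$ on the periods. By (G1), it holds identically, so $N$ preserves every plane in $\R^{2g}$. As $2g\geq4$, the matrix $N$ is scalar, and so $A_{T_1}=\pm A_{T_2}$.
\end{proof}

Replace $Y$ by $A^{-1}Y$. Corresponding slit tori now have the same lattice and, up to sign, the same slit. Equality of holonomies defines an isomorphism $L\colon H_1(X;\Z)\to H_1(Y;\Z)$. It remains to show that the slit tori are attached in the same positions. Let $\Sigma'$ be the set of singularities of $Y$. Classes in $\Lambda_T$ are represented by curves in the interior of $T$, so they have well-defined intersection numbers with relative classes.

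\begin{lemma}[Relative periods agree]\label{lem:relative}
After possibly replacing $Y$ by $-Y$, the map $L$ extends to a holonomy-preserving isomorphism $H_1(X,\Sigma;\Z)\to H_1(Y,\Sigma';\Z)$ that acts on boundaries through a bijection $\Sigma\to\Sigma'$. For every slit torus $T$, we have
\[
L\alpha\cdot Lw=\alpha\cdot w\qquad\text{for all }\alpha\in H_1(X,\Sigma;\Z)\text{ and }w\in\Lambda_T,
\]
where $Lw$ is represented in $T'$.
\end{lemma}

\begin{proof}
By (G2), every singularity is an endpoint of a slit. By Lemma~\ref{lem:config}(c), any two singularities are then joined by the slit of some slit torus. So the slits and the absolute classes generate the relative homology, in both $X$ and $Y$. This gives the extension of $L$.

The induced map on boundaries takes differences of two singularities to differences of two singularities. It is thus an isomorphism of root systems of type $A_{2g-3}$. Up to a global sign, any such isomorphism comes from a bijection $\Sigma\to\Sigma'$. Replacing $Y$ by $-Y$ changes this sign.

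Put $\Delta(\alpha,w)=L\alpha\cdot Lw-\alpha\cdot w$. Let $v$ be the class of a cylinder as in Lemma~\ref{lem:config}(b). The map $L$ preserves the oriented lattice of each $T_{j,k}$, and hence the intersection form on it. These lattices contain $v$ and generate $H_1(X;\Z)$, so $\Delta(\alpha,v)=0$ for all absolute classes $\alpha$. There are infinitely many such $v$, and they span $\Lambda_T\otimes\Q$. Hence $\Delta(\alpha,w)$ depends only on $\partial\alpha$ and $w$. It vanishes if $\partial\alpha=q-p$, as we see by taking $\alpha$ to be the slit of $T$.

Now let $z\neq p,q$. Let $C\in\Cyl(T)$, with class $w$, be disjoint from a slit torus $T_*$ whose slit $\alpha$ joins $p$ to $z$. Then $w$ is orthogonal to $\Lambda_{T_*}$, so $Lw$ is orthogonal to $\Lambda_{T'_*}$. The cylinder of $T'$ with class $Lw$ is therefore disjoint from every cylinder of $T'_*$. As these are dense in $T'_*$, it does not cross the slit $L\alpha$. Thus $\Delta(\alpha,w)=0$. By Lemma~\ref{lem:config}(c), there are infinitely many such $w$. So $\Delta(\alpha,\cdot)=0$ whenever $\partial\alpha=z-p$. These boundaries, together with $q-p$, generate all boundaries.
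\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An affine equivalence induces an isomorphism of flip graphs. For the converse, normalise $Y$ as in Lemma~\ref{lem:relative}.

By (G2), the surface $X$ is obtained from a flat torus $T_0$ by gluing in slit tori $T_1,\dots,T_{g-1}$ along disjoint segments. By Lemma~\ref{lem:relative}, the lattices of $T'_1,\dots,T'_{g-1}$ are pairwise orthogonal. Their cylinders, and hence their interiors, are therefore pairwise disjoint. Their slits have $2g-2$ distinct endpoints. So $Y$ is obtained in the same way from a flat torus $T'_0$. We have
\[
H_1(X,\Sigma;\Z)=H_1(T_0,\Sigma;\Z)\oplus\Lambda_{T_1}\oplus\dots\oplus\Lambda_{T_{g-1}},
\]
and the first summand consists of the classes that have zero intersection with every $\Lambda_{T_i}$. The same holds for $Y$. By Lemma~\ref{lem:relative}, the map $L$ restricts to an isomorphism
\[
H_1(T_0,\Sigma;\Z)\to H_1(T'_0,\Sigma';\Z)
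\]
that preserves holonomies and boundaries. Consequently, there is a translation isomorphism $T_0\to T'_0$ that realises the bijection $\Sigma\to\Sigma'$. It takes the slit of $T_i$ to the slit of $T'_i$, because these segments have corresponding endpoints and equal holonomies. As $T_i$ and $T'_i$ have the same lattice, it extends to a translation isomorphism $X\to Y$.
\end{proof}

\end{document}
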